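\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The unlabelled quasinormal spectrum determines the metric of a rotating Kerr-like black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse resonance problem for rotating black holes. The unknown metric belongs to a class of separable analytic metrics which depends on two functions of the radial variable and contains all rotating subextremal Kerr, Kerr-Newman and Kerr-Newman-de Sitter black holes. We prove that it is uniquely determined by its least damped high quasinormal frequencies. These are given as a subset of $\C$, without quantum numbers or multiplicities, and no smallness is assumed. In particular, the gravitational quasinormal spectrum determines the mass, the spin and the cosmological constant of any rotating subextremal Kerr or Kerr-de Sitter black hole. In a first part, we describe the spectrum near the real axis as a superposition of distorted lattices. In a second part, we continue the function that generates these lattices up to the superradiant threshold, where it has a logarithmic singularity. This singularity allows us both to separate the lattices and to recover the metric.
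\end{abstract}

\section{Introduction}

Can the geometry of a black hole be found by observing waves? Daud\'e and Nicoleau \cite{DN} showed that the Dirac scattering matrix at one energy determines the four parameters of a Kerr-Newman-de Sitter (KN-dS) black hole. Their experiment is an active one, since prescribed waves have to be sent towards the black hole. They mention gravitational waves as another possible starting point, and it is this passive problem that we consider here. A perturbed black hole rings at certain complex frequencies, its quasinormal frequencies. Can one hear its shape?

This question underlies black hole spectroscopy \cite{Dr}, which aims to test whether an observed black hole is a Kerr black hole. Two features of such a test should be kept in a mathematical formulation. First, a frequency does not come with its quantum numbers $(n,l,m)$, and different labels lead to different parameters \cite{BCW}. Second, the competing metrics cannot all be taken in the Kerr family. We therefore work with unlabelled spectra and with an infinite-dimensional class of metrics.

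Precisely, we equip $\R_t\times(r_-,r_+)_r\times\mathbb{S}^2_{\theta,\varphi}$ with the metric
\begin{equation}\label{Metric}
g=\frac{\Delta}{\rho^2}\Big[dt-\frac{a\sin^2\theta}{E}d\varphi\Big]^2-\frac{\rho^2\,dr^2}{\sigma^2\Delta}-\frac{\rho^2\,d\theta^2}{\Delta_\theta}-\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big[a\,dt-\frac{r^2+a^2}{E}d\varphi\Big]^2,
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+\zeta\cos^2\theta$, $E=1+\zeta$, and $\Delta,\sigma$ are unknown functions of $r$. We set
$$\Pi(y)=(y+a^2)\Big(1-\frac{\zeta y}{a^2}\Big).$$

\begin{definition}
We call (\ref{Metric}) a \emph{Kerr-like black hole} if $a>0$, $\zeta\ge0$, $0<r_-<r_+\le\infty$, and the following hold.
\begin{itemize}
\item[(H1)] $\Delta$ and $\sigma$ are real analytic near $[r_-,r_+]$, and $\sigma>0$. The function $\Delta$ is positive on $(r_-,r_+)$ and has simple zeros at the finite endpoints, the horizons. If $r_+=\infty$, then $\Delta/r^2$ and $\sigma$ are analytic in $1/r$ at infinity, with value $1$.
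\item[(H2)] $\Delta(r)<\Pi(r^2)$ for all finite $r\in[r_-,r_+]$.
\item[(H3)] As a function of $y=r^2$, $\sqrt\Delta$ has negative second derivative on $(r_-^2,r_+^2)$.
\end{itemize}
\end{definition}

Condition (H2) says that the mass function $(\Pi-\Delta)/2r$ is positive, and (H3) that the radial motion of light has at most one barrier. They do not restrict $\sigma$. For $\zeta=0$ and $r_+=\infty$, (\ref{Metric}) is the family of separable metrics of Konoplya, Stuchl\'ik and Zhidenko \cite{KSZ}, which extends that of Carter \cite{Ca}. The KN-dS metrics correspond to
\begin{equation}\label{KNdS}
\sigma=1,\qquad \zeta=\frac{\Lambda a^2}{3},\qquad \Delta=\Pi(r^2)-2Mr+Q^2 .
\end{equation}
All the subextremal ones with $\Lambda\geq0$ and $a>0$ are Kerr-like (Lemma \ref{KNisKL}). The sign of $a$ is a matter of orientation.

The fields we allow are described in Section \ref{Fields}. They include scalar waves on every Kerr-like black hole, massless charged Dirac fields on KN-dS, and electromagnetic and gravitational waves on Kerr and Kerr-de Sitter. Given a field, let $Z\subset\{\Re\omega>0\}$ be its set of quasinormal frequencies. The essential spectral gap is
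$$\gamma_0=\inf\big\{\gamma>0:\ \Re\omega \text{ is unbounded on } Z\cap\{|\Im\omega|<\gamma\}\big\}.$$
We shall see that $0<\gamma_0<\infty$. Our main result is the following.

\begin{theorem}\label{Main}
Let $g$ and $\tilde g$ be two Kerr-like black holes, each carrying a field, and let $Z$, $\tilde Z$ be their sets of quasinormal frequencies. Assume that $Z$ and $\tilde Z$ coincide in a half-strip
$$\Sigma=\{\Re\omega>C,\ |\Im\omega|<\gamma\},\qquad \gamma>\gamma_0 .$$
Then
$$a=\tilde a,\qquad \zeta=\tilde\zeta,\qquad r_\pm=\tilde r_\pm,\qquad \Delta=\tilde\Delta,\qquad \sigma=\tilde\sigma .$$
The same is true if one only assumes that each point $\omega\in\Sigma$ of either set lies at distance $o(1/|\omega|)$ from the other set, as $\omega\to\infty$.
\end{theorem}

The two fields need not be the same, and nothing is assumed about the low frequencies.

\begin{coro}\label{MainCoro}
The parameters $(M,a,Q^2,\Lambda)$ of a rotating subextremal KN-dS black hole with $\Lambda\ge0$ are determined by its scalar or Dirac quasinormal frequencies. If $Q=0$, they are also determined by its electromagnetic or gravitational ones. A Kerr-like black hole with the scalar quasinormal frequencies of a rotating subextremal Kerr black hole is that Kerr black hole.
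\end{coro}

Let us compare this with earlier work. For the direct problem, the lattice structure of the spectrum was established by S\'a Barreto and Zworski \cite{SZ} in spherical symmetry, and by Dyatlov \cite{Dy} for slowly rotating Kerr-de Sitter black holes. It was derived formally for Kerr black holes in \cite{Ya}. For the inverse problem, Uhlmann and Wang \cite{UW} recover locally the mass of a Schwarzschild-de Sitter black hole from one frequency. The closest result we know is due to Li \cite{Li}, who recovers $(M,a)$, or $(M,a,\Lambda)$, locally and stably for slowly rotating Kerr-de Sitter black holes, from modes known to be equatorial. Constraints on deformed rotating metrics from eikonal frequencies are studied in \cite{DVK}. To our knowledge, global uniqueness was not known even within the Kerr family, and no uniqueness theorem was known for an infinite-dimensional class of rotating black holes. In Riemannian geometry, an analogue is Zelditch's theorem on analytic surfaces of revolution \cite{Ze}.

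Theorem \ref{Main} has limits. It uses infinitely many frequencies, and we prove no stability estimate. Analyticity, separability and $a\neq0$ are all used in the proof. Some restriction on the class is to be expected: the preprint \cite{Fl} reports distinct rotating supergravity black holes, not of the form (\ref{Metric}), with identical quasinormal frequencies.

We end this introduction with the main steps of the proof.

The first step (Sections \ref{Classical} and \ref{Asymptotics}) is to describe all the frequencies in a strip. To leading order, the least damped ones are given by
$$l=\Re\omega\;\ell(b),\qquad \Im\omega=-\half\nu(b),\qquad b=\frac{m}{\Re\omega},$$
where $(l,m)$ runs over a lattice, $\ell$ is an action and $\nu$ is a Lyapunov exponent. Here $b$ is the impact parameter of a trapped light ray.

The second step (Section \ref{Threshold}) contains the main idea. The function $\ell$ continues analytically beyond the range of trapped rays, up to the value of $b$ at which superradiance begins. At that value the radial barrier reaches the horizon, its height vanishes, and $\ell$ has a logarithmic singularity. The regular part of $\ell$ at this point depends only on $a$, $\zeta$ and the radius of the horizon, and we show that it determines them. The angular equation is then known, and $\Delta$ follows by inverting a Legendre transform.

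The third step (Section \ref{Labels}) removes the labels. Near a point of large real part, the rescaled spectrum is a finite union of lattices. The recovery of a single asymptotic lattice from its points is studied in \cite{DHV}. Here several of them overlap, and we use the same singularity to show that they are generically incommensurable, so that they can be told apart.

\section{Kerr-like black holes}

\subsection{The Kerr-Newman-de Sitter family}

A metric (\ref{KNdS}) with $M>0$ and $\Lambda\ge0$ is subextremal if $\Delta$ is positive between two simple zeros $0<r_-<r_+$. When $\Lambda=0$, this means that it is positive beyond a simple zero $r_->0$, and we put $r_+=\infty$.

\begin{lemma}\label{KNisKL}
Every such metric with $a>0$ is Kerr-like.
\end{lemma}

\begin{proof}
(H1) is clear. The inequality $\Delta'(r_-)>0$ reads $r_-(1-\zeta-\frac23\Lambda r_-^2)>M$. Hence $\Lambda r_-^2<3$ and $2Mr_--Q^2=\Pi(r_-^2)>0$, which gives (H2). Condition (H3) is the positivity of
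$$H=r\Delta'^2-2\Delta(r\Delta''-\Delta').$$
We have $H(r_-)>0$, and $H'=3\Delta'^2-2r\Delta\Delta'''\ge0$ because $\Delta'''=-8\Lambda r$. (A similar computation appears in \cite{PV}.)
\end{proof}

\subsection{Separation of variables and quasinormal frequencies}\label{Fields}

We consider modes $e^{-i\omega t+im\varphi}R(r)S(\theta)$, and we set
$$\K(y)=\omega(y+a^2)-aEm .$$
A \emph{field} consists of a spin $s\in\frac12\Z$, a charge coupling $e\in\R$, and two analytic potentials $V(r)$ and $W(\cos\theta)$. They are defined near $[r_-,r_+]$, including $r=\infty$ if $r_+=\infty$, and near $[-1,1]$. With $m\in s+\Z$, $\K_e=\K(r^2)-er$ and $d(\theta)=\cos\theta\,(\Delta_\theta-\zeta\sin^2\theta)$, its separated equations are
\begin{gather}
\sigma(\sigma\Delta R')'+\Big[\frac{(\K_e-\frac i2s\sigma\Delta')^2}{\Delta}+2is\sigma\K_e'-V\Big]R=\lambda R,\label{Rad}\\
-\frac{(\Delta_\theta\sin\theta\,S')'}{\sin\theta}+\Big[\frac{(a\omega\sin^2\theta-Em-sd)^2}{\Delta_\theta\sin^2\theta}+4sa\omega\cos\theta+W\Big]S=\lambda S.\label{Ang}
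\end{gather}
For $s=e=V=W=0$, this is the equation $\Box_g\psi=0$. For the metrics (\ref{KNdS}), the Teukolsky equations of the other fields listed in the introduction have this form, up to the normalization of $t$ and a factor $\Delta^{s/2}$ in $R$. See \cite[(2.7), (3.7)]{STU}.

A solution of (\ref{Ang}) is \emph{regular} if it is bounded. A solution of (\ref{Rad}) is \emph{outgoing} at a horizon $r_\pm$ if it is the product of a holomorphic function and $|r-r_\pm|^{\chi_\pm}$, where
$$\chi_\pm=-\frac{i\K_e}{\sigma|\Delta'|}(r_\pm)\pm\frac s2 .$$
It is outgoing at $r_+=\infty$ if it decays in the sector $0<\arg(\omega r)<\pi$, that is, if it behaves like $e^{i\omega r}$ times a power of $r$.

\begin{definition}
A number $\omega$ with $\Re\omega>0$ belongs to $Z$ if, for some $m$ and some $\lambda\in\C$, (\ref{Ang}) has a nonzero regular solution and (\ref{Rad}) has a nonzero solution which is outgoing at both ends.
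\end{definition}

\subsection{The Liouville transformation}

As in \cite{DN}, we use variables in which $\lambda$ becomes the spectral parameter:
$$X=\int_{r_-}^r\frac{dr}{\sigma\sqrt\Delta}\in(0,A),\qquad Y=\int_0^\theta\frac{d\theta}{\sqrt{\Delta_\theta}}\in(0,B).$$
The function $r(X)$ extends holomorphically to a strip around $\R$. It is even about $0$, and about $A$ if $r_+<\infty$, whereas $\sqrt\Delta$ is odd about these points. If $r_+=\infty$, then $A=\infty$ and $r\sim Ce^X$. Likewise $\cos\theta$ is even about $0$ and $B$. We put
$$\alpha=\frac{\K(r^2)}{\sqrt\Delta},\qquad \beta=\frac{\K}{\sqrt\Pi}(-a^2\cos^2\theta)=\frac{a\omega\sin^2\theta-Em}{\sin\theta\sqrt{\Delta_\theta}} .$$
The functions $u=\Delta^{1/4}R$ and $v=(\sin\theta\sqrt{\Delta_\theta})^{1/2}S$ satisfy
\begin{align}
u''&=(\lambda-\alpha^2+q_1+q_0)u,\qquad q_1=-2is\alpha'+2er\alpha/\sqrt\Delta,\label{RadX}\\
v''&=(\beta^2-\lambda+2s\beta'+\tilde q_0)v,\label{AngY}
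\end{align}
with derivatives taken in $X$ and $Y$. The functions $q_0,\tilde q_0$ do not depend on $(\omega,m,\lambda)$ and have at most double poles at the endpoints, and $q_0$ is bounded at infinity. Both equations are invariant under the reflections about the finite endpoints.

Near the horizons, $\alpha\sim\alpha_-/X$ and $\alpha\sim\alpha_+/(A-X)$, with $\alpha_\pm=2\K(r_\pm^2)/(\sigma|\Delta'|)(r_\pm)$. An outgoing solution is $X^{-i\alpha_-+\mathrm{const}}$ times an even holomorphic function near $0$, and similarly near $A$. A regular solution is $Y^{1/2+|m+s|}$ times an even holomorphic function near $0$, and similarly near $B$ with $|m-s|$.

\section{The trapped light rays}\label{Classical}

In this section $\xi=(\omega,m)\neq0$ is real. We write $f(y)=\sqrt{\Delta(\sqrt y)}$.

\subsection{The radial barrier}

Let $\Gamma_+$ be the open sector where $\K>0$ on $[r_-^2,r_+^2]$, with the further condition $\omega>0$ if $r_+=\infty$. Let $\Gamma=\Gamma_+\cup(-\Gamma_+)$, and let $\varsigma=\pm1$ on $\pm\Gamma_+$.

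\begin{lemma}\label{Barrier}
If $\xi\in\Gamma$, then $\alpha$ has exactly one critical point in $(0,A)$, and it is a nondegenerate minimum of $\alpha^2$. If $\xi\notin\Gamma$, then $\alpha$ has no critical point in $(0,A)$ and $\inf\alpha^2=0$.
\end{lemma}

\begin{proof}
We have $f^2\,d\alpha/dy=\omega f-\K f'$, and the derivative of this function is $-\K f''$. For $\xi\in\Gamma$ this has a fixed sign, and $\alpha^2\to\infty$ at both ends.

If $\K$ vanishes at $y_0\in[r_-^2,r_+^2]$, then $\omega f-\K f'=\omega\,(f+(y_0-y)f')$, which does not vanish by strict concavity. In the remaining case $r_+=\infty$ and $\omega=0$, and then $f'>0$. In both cases $\alpha$ vanishes at some point or tends to $0$ at one end.
\end{proof}

For $\xi\in\Gamma$ we denote the critical point by $X_c$, or by $y_c$ in the variable $y$. We set
\begin{equation}\label{Kappa}
\lambda_0(\xi)=\alpha^2(X_c),\qquad \kappa(\xi)^2=\half(\alpha^2)''(X_c)=-4\lambda_0\,(y\sigma^2ff'')(y_c),\qquad\kappa>0 .
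\end{equation}
These functions are analytic, and homogeneous of degree $2$.

\subsection{The angular action}

Let $\Pp(y)=\lambda\Pi(y)-\K(y)^2$. We call $\lambda>0$ \emph{admissible} if $\Pp$ is positive at some $y>0$. For a given $\xi$, the admissible values form a half-line. By (H2), $\lambda_0(\xi)$ is admissible for every $\xi\in\Gamma$, since then $\Pp(y_c)=\lambda_0(\Pi-\Delta)(y_c)>0$.

Let $\lambda$ be admissible. The polynomial $\Pp$ is concave and $\Pp(-a^2)=-(aEm)^2$. Hence $\Pp=(y-y_1)\Pp_1$, where $y_1\ge-a^2$ and $\Pp_1$ is affine and positive on $[-a^2,\max(0,y_1)]$. We define
\begin{equation}\label{DefL}
L(\omega,m,\lambda)=|m|-\frac{2y_1}{\pi}\int_0^{\pi/2}\frac{\sqrt{\Pp_1}}{\Pi}(y_1\sin^2t)\,\cos^2t\,dt .
\end{equation}
If $y_1\le0$, substituting $y=-p^2$ with $p=a\cos\theta$ gives
$$L-|m|=\frac1\pi\int_0^B(\lambda-\beta^2)_+^{1/2}\,dY,$$
which is the angular action. If $y_1>0$, we get instead
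\begin{equation}\label{Lcont}
L-|m|=-\frac2\pi\int_0^{\sqrt{y_1}}\frac{\sqrt{-\Pp}}{\Pi}(r^2)\,dr .
\end{equation}

The function $L$ is analytic on the whole admissible set. For $m\ne0$ this is clear from (\ref{DefL}). Near $m=0$, $L$ equals $\frac1{2\pi}\oint(\sqrt\Pp/\Pi)(-p^2)\,dp$, taken along a fixed loop around $[-a,a]$, because each of the poles $p=\pm a$ contributes $|m|/2$. Differentiation gives
\begin{equation}\label{DL}
\partial_\lambda L=\frac1\pi\int_0^{\pi/2}\frac{dt}{\sqrt{\Pp_1(y_1\sin^2t)}}>0,\qquad \partial_\omega L=-\langle\partial_\omega\beta^2\rangle\,\partial_\lambda L .
\end{equation}
Here $\beta^2=\K^2/\Pi$, and $\langle\cdot\rangle$ is the average over $y=y_1\sin^2t$ with the weight appearing in the first integral. From now on, $y_1$ and $\langle\cdot\rangle$ refer to $\lambda=\lambda_0(\xi)$.

\subsection{The trapped cone}

The trapped light rays correspond to the cone
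$$\T=\{\xi\in\Gamma:\ y_1\le0\}=\{\xi\in\Gamma:\ \lambda_0(\xi)\ge(a\omega-Em)^2\}.$$
On $\Gamma_+$ the function $\sqrt{\lambda_0}=\min\alpha$ is concave. It tends to $0$ on the boundary rays, where $a\omega-Em\ne0$. Moreover $\lambda_0(1,0)>a^2$ by (H2). Hence the directions of $\T\cap\Gamma_+$ form a compact arc, whose interior contains $(1,0)$ and is the set where $y_1<0$. This arc may cross the line $\omega=0$.

On $\T$, the quantity $D=\partial_\omega\lambda_0-\langle\partial_\omega\beta^2\rangle$ has the sign $\varsigma$. Indeed, $(y+a^2)/\sqrt\Pi$ is increasing, so for $y\in[y_1,0]$ we have
$$|\partial_\omega\beta^2|\le2\sqrt{\lambda_0}\,\frac{y+a^2}{\sqrt{\Pi(y)}}<2\sqrt{\lambda_0}\,\frac{y_c+a^2}{f(y_c)}=\varsigma\,\partial_\omega\lambda_0 .$$
The Lyapunov exponent
$$\nu=2\kappa/|D|$$
is therefore positive and analytic on $\T$. It is even and homogeneous of degree $0$.

Finally, let $b_\pm=(r_\pm^2+a^2)/(aE)$ be the inverse angular velocities of the horizons. Then $(1,b)\in\Gamma$ exactly when $b$ lies in $I_-=(-\infty,b_-)$ or in $I_+=(b_+,\infty)$. The second interval is absent if $r_+=\infty$. On $I_\pm$ we define the analytic functions
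$$\ell(b)=L\big(1,b,\lambda_0(1,b)\big),\qquad \mu(b)=2\kappa(1,b)\,\partial_\lambda L\big(1,b,\lambda_0(1,b)\big).$$
We write $\nu(b)$ for $\nu(1,b)$, and similarly for $\lambda_0$ and $\kappa$. By homogeneity and (\ref{DL}), whenever $(1,b)\in\T$ we have
\begin{equation}\label{MuNu}
\ell-b\ell'=D\,\partial_\lambda L\neq0,\qquad \mu=\nu\,|\ell-b\ell'| .
\end{equation}

\section{High frequency asymptotics}\label{Asymptotics}

This section is devoted to the direct problem. Let $\mathbb L=(s+\half+\Z)\times(s+\Z)$.

\begin{theorem}\label{Direct}
(A) Consider a sequence of quasinormal frequencies $\omega$, with azimuthal numbers $m$, such that $\Re\omega\to\infty$ and $\Im\omega$ is bounded. Along a subsequence, the direction of $(\omega,m)$ tends to that of some $\xi_*\in\T$, and
$$-\Im\omega\to(n+\half)\,\nu(\xi_*)\qquad\text{for some integer } n\ge0.$$

(B) Let $(1,b_0)$ be an interior point of $\T$, with $b_0\ne0$. In a conic neighbourhood of $(\ell(b_0),b_0)$ there is a function $G=G_1+G_0+G_{-1}$, with $G_j$ analytic and homogeneous of degree $j$, such that
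$$G_1(\ell(b),b)=1,\qquad \Im G_0(\ell(b),b)=-\half\nu(b),$$
and which has the following properties. For every large $(l,m)\in\mathbb L$ in this neighbourhood, there is a quasinormal frequency
\begin{equation}\label{Lattice}
\omega=G(l,m)+O(m^{-2}).
\end{equation}
Conversely, a sequence as in (A) with $n=0$ and limit direction $(1,b_0)$ satisfies (\ref{Lattice}) for some $(l,m)\in\mathbb L$ whose direction tends to that of $(\ell(b_0),b_0)$.
\end{theorem}

We work throughout with sequences of parameters such that $\Re\omega\to\infty$, $\Im\omega=O(1)$ and
$$(h\omega,hm,h^2\lambda)\to(\omega_*,m_*,\lambda_*)\ne0$$
for some $h\to0^+$. We write $\xi_*=(\omega_*,m_*)$, and $\alpha_*,\beta_*$ for the corresponding functions. An estimate valid along all such sequences is locally uniform. We write (\ref{RadX}) and (\ref{AngY}) in the form $h^2u''=Fu$, and use the terminology and the two lemmas of Appendix \ref{WKB}.

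\subsection{An a priori estimate}

Let $S$ be a regular solution of (\ref{Ang}), normalized in $L^2(\sin\theta\,d\theta)$. Multiplying by $\bar S$ and integrating, we get
\begin{align}
h\Im\lambda&=\Im\omega\int(\partial_\omega\beta^2)_*\,|S|^2\sin\theta\,d\theta+o(1),\label{ImL}\\
h^2\Re\lambda&\ge\int\frac{h^2(a\Re\omega\sin^2\theta-Em-sd)^2}{\Delta_\theta\sin^2\theta}\,|S|^2\sin\theta\,d\theta-O(h).\label{ReL}
\end{align}
The function $\partial_\omega\beta^2$ is bounded in $\theta$. Hence $\lambda_*$ is real and $\lambda_*\ge\inf\beta_*^2$. If $\lambda_*=0$, then $\K_*$ vanishes somewhere on $[-a^2,0]$, so that $\xi_*\in\Gamma$. In short,
\begin{equation}\label{Apriori}
\Im\lambda=O(1/h),\qquad\lambda_*\ge0,\qquad \lambda_*>0\ \text{ if }\xi_*\notin\Gamma .
\end{equation}

\subsection{The radial equation}

\begin{prop}\label{Radial}
Assume (\ref{Apriori}). If (\ref{Rad}) has a nonzero solution which is outgoing at both ends, then $\xi_*\in\Gamma$ and $\lambda_*=\lambda_0(\xi_*)$. Along a subsequence there is then a fixed integer $n\ge0$ such that
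\begin{equation}\label{RadQ}
\lambda=\lambda_0+i\varsigma(2n+1)\kappa+k_1+k_{0,n}+O(h).
\end{equation}
The terms on the right are evaluated at $(\omega,m)$. The functions $k_1$ and $k_{0,n}$ are analytic and homogeneous of degrees $1$ and $0$, and $k_1$ is real on $\Gamma$.

Conversely, let $\xi_*\in\Gamma$ and $\lambda-\lambda_0=O(1/h)$. There is a function $N_r$, continuous in $(\omega,\lambda)$, with
\begin{equation}\label{Nr}
N_r+\half=\frac{\lambda-\lambda_0-k_1}{2i\varsigma\kappa}+O(h),
\end{equation}
such that an outgoing solution exists if and only if $N_r$ is an integer $n\geq0$. This is the integer in (\ref{RadQ}).
\end{prop}

\begin{proof}
Away from the horizons, $F$ converges to $F_*=\lambda_*-\alpha_*^2$. In this proof, $\alpha_\pm$ are the coefficients of the poles of $\alpha_*$.

\medskip\noindent\textbf{Step 1: steep lines.}
Let $I$ be a compact real interval containing no critical point of $\alpha_*$ with $\alpha_*^2\ge\lambda_*$. We claim that, for small $\e>0$, $F_*$ omits $(-\infty,0]$ on $I\pm i\e$.

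Indeed, $F_*\le0$ forces $\alpha_*$ to be real. Near a real point where $\alpha_*^2<\lambda_*$, we have $\Re F_*>0$. Near any other point of $I$, either $\alpha_*$ or $1/\alpha_*$ is a local biholomorphism preserving the real axis, so $\alpha_*$ is not real off this axis. This proves the claim. Note that a horizon which is not a pole of $\alpha_*$ is a zero of $\alpha_*$, and that $\lambda_*>0$ in that case. The segments $I\pm i\e$ are thus steep, from left to right, for the principal root $P_*=\sqrt{F_*}$.

If $r_+=\infty$, the claim also holds for $I$ unbounded on the right. In fact, at infinity either $\omega_*=0$ and $\alpha_*\to0$, or $\alpha_*'/\alpha_*\to1$. Moreover, for large $\Re X$,
$$F=h^2\lambda-(h\omega r)^2+O\big((e^{-\Re X}+h)\,\mathfrak m\big),\qquad \mathfrak m=|h^2\lambda|+|h\omega r|^2\ge c>0 .$$
Far out on the line $\Im X=\e$, the argument of $(\omega r)^2$ is close to $2\e$, so Lemma \ref{Riccati}(iv) applies. By Lemma \ref{Riccati}(ii), the solution $u_+$ which is outgoing at infinity satisfies
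\begin{equation}\label{Right}
hu_+'/u_+=-P_*+o(1)
\end{equation}
locally uniformly on $I+i\e$.

\medskip\noindent\textbf{Step 2: the case $\lambda_*>\inf\alpha_*^2$ is impossible.}
By Lemma \ref{Barrier}, the whole line $\Im X=\e$ is steep in this case. Let $u$ be outgoing at both ends.

Suppose first that $r_+<\infty$. The line is a closed loop in $\C/2A\Z$. The solution $u$ is an eigenvector of both reflections, hence of the monodromy along this loop. Its multiplier $\varrho$ satisfies
$$\big|h\log|\varrho|\big|\le\pi(|\alpha_-|+|\alpha_+|)+o(1).$$
On the other hand, $P_*\sim i|\alpha_-|/X$ above the origin when $\alpha_-\neq0$, and similarly at $A$. Deforming the loop onto the real axis, indented at the poles, we find
$$\Re\oint P_*\,dX=\pi(|\alpha_-|+|\alpha_+|)+2\int_0^A(F_*)_+^{1/2}\,dX .$$
The last integral is positive, which contradicts Lemma \ref{Riccati}(iii).

Suppose now that $r_+=\infty$, and fix $x>0$ with $F_*(x)>0$. Let $\varrho=u(-x+i\e)/u(x+i\e)$, where $u$ is continued along the line. By (\ref{Right}), $h\log|\varrho|$ converges to $\Re\int_{-x+i\e}^{x+i\e}P_*$. As $\e\to0$, this integral tends to $\pi|\alpha_-|+2\int_0^x(F_*)_+^{1/2}$. But the outgoing condition at the horizon gives
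$$|u(-x+i\e)|\le e^{(\pi|\alpha_-|+o(1))/h}\,|u(x-i\e)|,$$
and Gronwall's lemma gives $|u(x-i\e)|\le C_\e e^{C\e/h}|u(x+i\e)|$, with $C$ independent of $\e$. This is a contradiction for small $\e$.

\medskip\noindent\textbf{Step 3: the case $\lambda_*\le\inf\alpha_*^2$.}
By (\ref{Apriori}) and Lemma \ref{Barrier}, $\xi_*\in\Gamma$. We take $\varsigma=1$. For $\varsigma=-1$, one exchanges the upper and lower half-planes. Let $p=\sqrt{\alpha_*^2-\lambda_*}$ be the root which is positive on the real axis away from $X_c$, and let $u_\mp$ be the solutions which are outgoing at the left and right ends.

Near $0$ we have $p\sim\alpha_-/X$ with $\alpha_->0$. A small circle $|X|=\e$ is therefore steep for the root $-ip$. The solution $u_-$ is an eigenvector of its monodromy, with a multiplier of modulus $e^{(2\pi\alpha_-+o(1))/h}$. Lemma \ref{Riccati}(iii) gives $hu_-'/u_-=-ip+o(1)$ on the circle.

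At $X=-i\e$, the root $-ip$ is the principal one. By Step 1, the estimate propagates along $\Im X=-\e$ up to $X_c-x-i\e$, where $x>0$ is small and is fixed before $\e$. In the same way, or by (\ref{Right}), we have $hu_+'/u_+=ip+o(1)$ at $X_c+x+i\e$.

Suppose that $\lambda_*<\lambda_0(\xi_*)$. Then $z=\int_{X_c}^Xp$ is a local coordinate. The straight segments in $z$ from these two points to $z=0$ are steep. Hence $hu_\mp'/u_\mp=\mp ip+o(1)$ at $X_c$, and $u_-$ and $u_+$ are independent.

Suppose that $\lambda_*=\lambda_0(\xi_*)$. Take the local coordinate $z$, real and increasing on the real axis, in which $F_*dX^2=-z^2dz^2$. Both estimates now read $hu'/u=iz\,dz/dX+o(1)$, and the two points lie in the open third and first quadrants. Since $\Re(iz^2/2)=-\Re z\,\Im z$, the segments from these points to $\mp\delta(1+i)$ are steep for small $\delta$. So are the sides of the square with vertices $\delta(\pm1\pm i)$, when they are run from these two vertices. By Lemma \ref{Riccati}(ii), Lemma \ref{Quant} applies to this square. We call $N_r$ the resulting function.

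\medskip\noindent\textbf{Step 4: the quantization condition.}
For $\lambda=\lambda_0$ the function $\sqrt{\lambda-\alpha^2}\sim i\varsigma\kappa\,(X-X_c)$ is holomorphic in the square. We expand (\ref{NQ}) in powers of $\lambda-\lambda_0$ and compute the residues at $X_c$. Writing $\tau=h(\lambda-\lambda_0)$, so that $h\tau\to0$, we obtain
$$N_r+\half=\frac{\lambda-\lambda_0-k_1}{2i\varsigma\kappa}+O\big(h(1+|\tau|^2)\big),\qquad k_1=-q_1(X_c).$$
Since $\alpha'(X_c)=0$, the function $k_1$ is real on $\Gamma$.

If $N_r=n\geq0$, it follows that $\tau=O(1+n)$ and $\varsigma\Im\tau\ge cn-C$. But $\Im\tau$ is bounded by (\ref{Apriori}). Hence $n$ and $\tau$ are bounded, and we get (\ref{Nr}). The error in (\ref{NQ}) is $O(h^2)$, so we may keep one more order in the expansion. Solving for $\lambda$ then gives (\ref{RadQ}).
\end{proof}

\subsection{The angular equation}

\begin{prop}\label{Angular}
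Let $\xi_*\in\Gamma$ and $\lambda_*=\lambda_0(\xi_*)$. If (\ref{Ang}) has a nonzero regular solution, then $\xi_*\in\T$ and
\begin{equation}\label{AngIm}
h\Im\lambda=\Im\omega\,\langle\partial_\omega\beta^2\rangle(\xi_*)+o(1).
\end{equation}
Suppose that $\xi_*$ is interior to $\T$, that $m_*\ne0$ and that $\Im\lambda=O(1/h)$. Then a regular solution exists if and only if $N_\theta$ is an integer $\geq0$, where $N_\theta$ is continuous in $(\omega,\lambda)$ and
\begin{equation}\label{AngQ}
N_\theta+\half+|m|=L(\omega,m,\lambda)+L_{-1}(\omega,m,\lambda)+O(h^2).
\end{equation}
Here $L_{-1}$ is analytic and homogeneous of degree $-1$, with $\lambda$ counted as degree $2$.
\end{prop}

\begin{proof}
The inequality $\lambda_*\ge\inf\beta_*^2$ implies $y_1\le0$, that is $\xi_*\in\T$. Let $F_\flat=h^2(\beta^2-\lambda)$, computed with the real parts of $\omega$ and $\lambda$. Away from the poles, $F=F_\flat+O(h)$. There are three cases.

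\medskip\noindent\textbf{Case 1: $y_1=0$.}
Here $\beta_*^2$ attains its minimum $\lambda_*$ only at the equator. By (\ref{ReL}), $|S|^2$ concentrates there, and (\ref{ImL}) gives (\ref{AngIm}).

\medskip\noindent\textbf{Case 2: $y_1<0$ and $m_*\ne0$.}
On $(0,B)$ the function $F_\flat$ has two simple zeros, and it is negative exactly between them. Near this segment there is an analytic coordinate $z$ in which $F_\flat dY^2=(z^2-c^2)dz^2$, see \cite{Ol2}. (One chooses $c$ so that the total actions agree, and $z$ so that the partial actions agree.) On the thin ellipse $z=c\cosh(\e+it)$ we have
$$-\Re\int\sqrt{z^2-c^2}\,dz=-\tfrac14c^2\sinh2\e\,\cos2t+\mathrm{const}.$$
Its four quarters are thus progressive when they are run from the two real vertices.

Between each pole and the nearest vertex, we apply Lemma \ref{Riccati}(iv), and then (ii). At the pole $Y=0$ this is done in the variable $-\log Y$, for the function $Y^{-1/2}v$, whose potential is $Y^2F+h^2/4$. It shows that the solutions which are regular at the two poles satisfy the hypotheses of Lemma \ref{Quant}.

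In (\ref{NQ}), the leading term is $L-|m|$. The term which is linear in $s$ vanishes, because $\beta$ is even about the equator. This proves (\ref{AngQ}). Taking imaginary parts gives $\Im L\to0$, which is (\ref{AngIm}) by (\ref{DL}).

\medskip\noindent\textbf{Case 3: $m_*=0$.}
Now $\beta_*$ has no poles, and $\beta_*^2<\lambda_*$ on $\R$. On a thin strip $\e<\Im Y<4\e$, the function $z=\int\sqrt{-F_\flat}\,dY$ is a conformal coordinate, and it increases by a real number over the period $2B$. For small $h$ the strip therefore contains a curve $\Im z=\mathrm{const}$, which is closed in $\C/2B\Z$.

This loop is progressive for both roots of $F$. By Lemma \ref{Riccati}(i), its monodromy is $\mathrm{diag}(e^{\oint w^+},e^{\oint w^-})+O(h^2)$ in a suitable basis. The diagonal entries have moduli $\exp(\pm2\pi\Im L+o(1))$. The term linear in $s$ does not contribute, as it has the periodic primitive $\arcsin(\beta/\sqrt\lambda)$. A regular solution is an eigenvector whose multiplier has modulus $1$, since the exponents at the poles are real. Hence $\Im L\to0$, and (\ref{AngIm}) follows again.
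\end{proof}

\subsection{Proof of Theorem \ref{Direct}}

Given a sequence as in (A), take $h=(|\omega|^2+m^2+|\lambda|)^{-1/2}$ and extract a convergent subsequence. Both propositions apply. The imaginary part of (\ref{RadQ}) reads
$$h\Im\lambda=\Im\omega\;\partial_\omega\lambda_0(\xi_*)+\varsigma(2n+1)\kappa(\xi_*)+o(1).$$
Comparing with (\ref{AngIm}), we get $D\Im\omega\to-\varsigma(2n+1)\kappa$. This proves (A).

For (B), we insert (\ref{RadQ}) with $n=0$ into (\ref{AngQ}). With $l=N_\theta+\half+|m|$, this gives
$$l=\omega\,\ell(m/\omega)+(i\varsigma\kappa+k_1)\,\partial_\lambda L+(\text{a term of degree }-1)+O(h^2).$$
By (\ref{MuNu}), the $\omega$-derivative of the first term is $D\,\partial_\lambda L\neq0$. We can therefore solve for $\omega$, and we obtain (\ref{Lattice}) with $G_0=-(i\varsigma\kappa+k_1)/D$.

It remains to prove existence. Fix $(l,m)$, and put $\omega_1=G_1(l,m)$ and $h=1/\omega_1$. Consider the variables $\omega-\omega_1$ and $h(\lambda-\lambda_0(\omega_1,m))$ in a large fixed ball of $\C^2$. By (\ref{Nr}) and (\ref{AngQ}), the continuous map
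$$\big(N_r,\ N_\theta+\half+|m|-l\big)$$
differs by $O(h)$ from an affine map. This affine map is uniformly invertible because $D\ne0$. By Brouwer's theorem our map has a zero, which is the required quasinormal frequency. \qed

\section{The inverse problem}

\subsection{The superradiant threshold}\label{Threshold}

Let $r_h$ be one of the horizons, and let $b_h$ and $I_h$ be the corresponding threshold and interval. By (H2), $\Pi>0$ on $[0,r_h^2]$. We can therefore define
\begin{equation}\label{UT}
U=aE\int_0^{r_h}\frac{dr}{\Pi(r^2)},\qquad T=U-\frac1{b_h}\int_0^{r_h}\frac{r^2+a^2}{\Pi(r^2)}\,dr .
\end{equation}
These two numbers do not involve $\Delta$ or $\sigma$, except through $r_h$.

\begin{lemma}\label{Singular}
As $b\to b_h$ in $I_h$, we have $\mu\to+\infty$. Moreover, for some constants $c_1>0$ and $c_2$,
\begin{gather}
\ell(b)-b_h\Big(1-\frac{2T}\pi\Big)\sim c_1|b-b_h|\log\frac1{|b-b_h|},\label{S1}\\
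\ell'(b)-c_2\,\mu(b)\to1-\frac{2U}\pi.\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
For $\xi=(1,b)$ we have $\K=y-y_0$, where $y_0=aEb-a^2$. The critical point is determined by $y_0=y_c-2\Delta/\Delta_y$, with derivatives evaluated at $y_c$. The right side is analytic in $y_c$ at $r_h^2$, where its derivative is $-1$. Hence $y_c$ is analytic in $b$ across $b_h$, and so are
$$\lambda_0=\frac{4\Delta}{\Delta_y^2},\qquad \kappa^2=4y_c\sigma^2\Big(1-\frac{2\Delta\Delta_{yy}}{\Delta_y^2}\Big).$$
At $b_h$, the function $\lambda_0$ has a simple zero and $\kappa>0$.

As $\lambda_0\to0$, the roots $y_1<y_0<y_2$ of $\Pp$ are $y_0\mp\sqrt{\lambda_0\Pi(y_0)}+O(\lambda_0)$. The first integral in (\ref{DL}) is a complete elliptic integral whose modulus tends to $1$. This gives
$$\partial_\lambda L=\frac1{4\pi r_h}\log\frac1{\lambda_0}+O(1),$$
and in particular $\mu\to\infty$. From (\ref{Lcont}) we get
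\begin{align*}
\ell&\to b_h-\frac2\pi\int_0^{r_h}\frac{r_h^2-r^2}{\Pi(r^2)}\,dr=b_h\Big(1-\frac{2T}\pi\Big),\\
\partial_mL&=1-\frac{2aE}\pi\int_0^{\sqrt{y_1}}\frac{y_0-r^2}{\sqrt{-\Pp(r^2)}}\,\frac{dr}{\Pi(r^2)}\to1-\frac{2U}\pi .
\end{align*}
For the second limit, note that the first fraction under the integral tends to $1$ and is bounded by $1+\sqrt{(y_2-y_1)/(y_1-r^2)}$.

Finally, $\ell'=\partial_mL+\lambda_0'\,\partial_\lambda L$ and $\mu=2\kappa\,\partial_\lambda L$. This gives (\ref{S2}) with $c_2=\lambda_0'(b_h)/2\kappa(b_h)$, and (\ref{S1}) follows by integration.
\end{proof}

\begin{lemma}\label{Injective}
We have $0<T<\pi/2$ and $T<U$. The triple $(b_h,U,T)$ determines $(a,\zeta,r_h)$.
\end{lemma}

\begin{proof}
Write $r_h/a=\tan\vartheta$ and $\sqrt\zeta\,r_h/a=\tanh\tau$, with $0<\vartheta<\pi/2$ and $\tau\ge0$. Computing the integrals (\ref{UT}) by partial fractions, we find
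$$U=\vartheta+p(\tau)\cot\vartheta,\qquad T=\vartheta-q(\tau)\sin\vartheta\cos\vartheta,$$
where $p=\tau\tanh\tau$ and $q=2\tau/\sinh2\tau\in(0,1]$. We have $\partial_\vartheta T=1-q\cos2\vartheta>0$. So for each $\tau$, $T$ increases from $0$ to $\pi/2$, and every level set of $T$ is a graph over $\tau\in[0,\infty)$. Along such a graph,
$$\partial_\vartheta T\;\frac{dU}{d\tau}=\cot\vartheta\,\big[p'(1-q)-pq'+(2qp'+q')\sin^2\vartheta\big].$$
For $\tau>0$ we have $q<1$ and $q'<0$, and also
$$-\frac{q'}q=2\tanh\tau+\frac{q-1}\tau<2\tanh\tau\le2p' .$$
The bracket is therefore positive. Hence $(U,T)$ determines $(\vartheta,\tau)$, and so $\zeta$ and $r_h/a$. Then $b_h=a(1+\tan^2\vartheta)/E$ determines $a$.
\end{proof}

\begin{coro}\label{NonConstant}
The function $\nu$ is not constant on any subarc of directions of $\T$.
\end{coro}

\begin{proof}
Otherwise, by analyticity, $\nu$ is constant on $\T$, and (\ref{MuNu}) gives $\mu=C(\ell-b\ell')$ on the whole of $I_-$. Then $\ell'+\mu/(Cb_-)$ tends to $1-2T/\pi$ as $b\to b_-$. Since $\mu\to\infty$, comparison with (\ref{S2}) gives $T=U$, which is false.
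\end{proof}

\begin{prop}\label{Labelled}
Suppose that $g$ and $\tilde g$ have a common interval $I_h=\tilde I_h$, and that $\ell=\tilde\ell$ and $\mu=\tilde\mu$ on it. Then $g=\tilde g$.
\end{prop}

\begin{proof}
The limit of $\ell$ at $b_h$ gives $T$. Since $\mu\to\infty$, only one constant $c_2$ makes $\ell'-c_2\mu$ bounded near $b_h$, so (\ref{S2}) gives $U$. By Lemma \ref{Injective}, the two black holes have the same $a$, $\zeta$ and $r_h$. Hence they have the same function $L$.

Since $\partial_\lambda L>0$ on the admissible half-line, $\ell=\tilde\ell$ implies $\lambda_0=\tilde\lambda_0$ on $I_h$. Now $\lambda_0$ is the minimum over $y$ of $(y-y_0)^2/\Delta$. Therefore
$$\frac{d\lambda_0}{dy_0}=-\frac{2\lambda_0}{y_c-y_0},\qquad \Delta(y_c)=\frac{(y_c-y_0)^2}{\lambda_0}.$$
These formulas determine $y_c$, and then $\Delta$ on an interval ending at the horizon. Next, $\mu$ determines $\kappa$, and (\ref{Kappa}) determines $\sigma$ on the same interval. By analyticity, $\Delta=\tilde\Delta$ and $\sigma=\tilde\sigma$ on the common part of the two radial intervals. It follows that their other endpoints coincide too.
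\end{proof}

\subsection{Removing the labels}\label{Labels}

An unlabelled lattice gives $(l,m)$ only up to a linear map. The next lemma shows that the singularity (\ref{S1}) removes this ambiguity. Let
$$\mathcal C_\pm=\{(\ell(b),b):\ b\in I_\pm\}\subset\R^2 .$$

\begin{lemma}\label{Rigid}
Suppose that $\Phi\in GL_2(\R)$ maps a nontrivial arc of one of the curves $\mathcal C_\pm$ into one of the curves $\tilde{\mathcal C}_\pm$. If $g=\tilde g$, or if $\Phi\in GL_2(\Z)$, then $\Phi$ is the identity and the two curves are equal.
\end{lemma}

\begin{proof}
Call the two curves $\mathcal C$ and $\tilde{\mathcal C}$. Each has one end of infinite length and one of finite length. By (\ref{S1}), neither can be continued through its finite end as a regular analytic curve.

Parametrize $\Phi\mathcal C$ and $\tilde{\mathcal C}$ by arclength, starting from a point of the common arc. The two parametrizations are analytic, so they agree wherever both are defined. By the preceding remark they have the same domain. Thus $\Phi\mathcal C=\tilde{\mathcal C}$, and the finite ends correspond.

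By (\ref{S1}), both curves leave their finite ends in the direction $(1,0)$. Hence
$$\Phi(l,m)=(pl+p'm,\ qm),\qquad p>0,\qquad q=\tilde b_h/b_h>0 .$$
In particular, the two horizons are of the same type, and $\tilde\ell(qb)=p\ell(b)+p'b$ on $I_h$.

If $g=\tilde g$, then $q=1$. Since $\ell$ is not linear, $p=1$ and $p'=0$. If $\Phi\in GL_2(\Z)$, then $p=q=1$. Letting $b\to b_h$ gives $p'=2(T-\tilde T)/\pi$. By Lemma \ref{Injective} this integer lies in $(-1,1)$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We proceed in four steps.

\medskip\noindent\textbf{Step 1: choice of a damping rate.}
Let $[\nu_{\min},\nu_{\max}]$ be the range of $\nu$ on $\T$. It is a nontrivial interval by Corollary \ref{NonConstant}. Theorem \ref{Direct} shows that $\gamma_0=\nu_{\min}/2$, and our assumption then gives $\tilde\nu_{\min}=\nu_{\min}$.

Call a value of $\nu$ exceptional if it is critical, or if it is taken on a boundary ray of $\T$, on $m=0$, or on $\omega=0$. There are finitely many such values. Choose an open interval $H$ of numbers $\eta$ such that
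$$\nu_{\min}<2\eta<\min(2\gamma,\,3\nu_{\min},\,\nu_{\max}),$$
and such that $2\eta$ is exceptional for neither black hole. For $\eta\in H$, the solutions of $\nu(b)=2\eta$ with $(1,b)\in\T$ form a finite and nonempty family of analytic branches $b_i(\eta)$. Put
$$\psi_i(\eta)=\big(\ell(b_i(\eta)),\,b_i(\eta)\big),\qquad J_i=(\psi_i,\psi_i'),\qquad \Lat_i(\eta)=J_i^{-1}\Z^2 .$$
Here $J_i$ is the matrix with columns $\psi_i$ and $\psi_i'$. It is invertible by (\ref{MuNu}). We define $\tilde b_j,\tilde\psi_j,\tilde J_j,\tilde\Lat_j$ in the same way.

\medskip\noindent\textbf{Step 2: the rescaled spectrum.}
Fix $\eta\in H$. For large $\Omega$, consider the set
$$Z_\Omega=\big\{\big(\Re\omega-\Omega,\ \Omega\,(-\Im\omega-\eta)\big):\ \omega\in Z\big\}\subset\R^2 .$$
Points of $Z_\Omega$ which stay bounded as $\Omega\to\infty$ come from frequencies with $-\Im\omega\to\eta<\frac32\nu_{\min}$. By Theorem \ref{Direct}(A), these have $n=0$, and their limit direction is one of the $(1,b_i(\eta))$. They are therefore described by Theorem \ref{Direct}(B).

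The map $(G_1,-\Im G_0)$ is the local inverse of $(\Omega,\eta)\mapsto\Omega\psi_i(\eta)$. Hence the lattice points concerned are of the form $(l,m)=\Omega\psi_i(\eta)+\delta$ with $\delta$ bounded. By homogeneity and (\ref{Lattice}), such a lattice point gives the point
$$J_i^{-1}\delta+\big(\Re G_0,\,-\Im G_{-1}\big)(\psi_i(\eta))+O(1/\Omega)$$
of $Z_\Omega$. Conversely, every such lattice point does occur.

Along a suitable sequence $\Omega\to\infty$, the set $Z_\Omega$ thus converges on bounded sets to a union of translates of the lattices $\Lat_i(\eta)$. The same holds for $\tilde Z_\Omega$. Under either form of our assumption, the two limits are equal:
\begin{equation}\label{Union}
\bigcup_i(\Lat_i+c_i)=\bigcup_j(\tilde\Lat_j+\tilde c_j).
\end{equation}

\medskip\noindent\textbf{Step 3: separation of the lattices.}
Two lattices are commensurable if their intersection has rank two. If $\Lat_i(\eta)$ and $\Lat_k(\eta)$ are commensurable, then $\Phi=J_kJ_i^{-1}$ is a rational matrix, and $\psi_k(\eta)=\Phi\psi_i(\eta)$.

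Suppose that this happens for uncountably many $\eta$. Then one matrix $\Phi$ serves for uncountably many of them, so $\psi_k=\Phi\psi_i$ on $H$ by analyticity. Lemma \ref{Rigid} gives $i=k$. Thus, for $\eta$ outside a countable set, the $\Lat_i$ are pairwise incommensurable, and so are the $\tilde\Lat_j$. Fix such an $\eta$.

A translate of a lattice of rank two cannot be covered by finitely many lines. By (\ref{Union}), $\Lat_1$ is therefore commensurable with some $\tilde\Lat_j$, and this $j$ is unique. The set $(\Lat_1+c_1)\setminus(\tilde\Lat_j+\tilde c_j)$ is a union of translates of $\Lat_1\cap\tilde\Lat_j$. It is covered by the other sets on the right of (\ref{Union}), and each of these meets it inside a line. It is therefore empty, so $\Lat_1\subset\tilde\Lat_j$. Exchanging the two black holes, we get $\Lat_1=\tilde\Lat_j$, that is, $\tilde J_jJ_1^{-1}\in GL_2(\Z)$.

\medskip\noindent\textbf{Step 4: conclusion.}
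By countability and analyticity again, there are an index $j$ and a matrix $\Phi\in GL_2(\Z)$ such that $\tilde\psi_j=\Phi\psi_1$ on $H$. By Lemma \ref{Rigid}, $\Phi$ is the identity, and $\ell=\tilde\ell$ on a common interval $I_h$.

Moreover $\tilde b_j=b_1$, so $\nu=\tilde\nu$ on the open set $b_1(H)\subset I_h$. By (\ref{MuNu}), $\mu=\tilde\mu$ on this set, and hence on $I_h$. Proposition \ref{Labelled} completes the proof.
\end{proof}

Corollary \ref{MainCoro} follows from Theorem \ref{Main}, Lemma \ref{KNisKL} and (\ref{KNdS}).

\appendix
\section{Two lemmas on WKB solutions}\label{WKB}

The facts below are forms of the complex WKB method, see \cite{Ol1}. Quantization by the argument principle goes back to Dunham \cite{Du}, and exact conditions on closed contours were developed by Voros \cite{Vo}. We give proofs because we need them with parameters and with coalescing turning points.

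Consider the equation $h^2u''=Fu$ near a piecewise smooth path of bounded length. The function $F$ may depend on $h$ and on other parameters. It is holomorphic and bounded near the path, and $|F|\ge c>0$ there. Let $P$ be a root of $F$, and put
\begin{gather*}
w^\pm=\pm\frac Ph+w_0\pm hw_1+h^2w_2,\\
w_0=-\frac{F'}{4F},\qquad w_1=-\frac{w_0'+w_0^2}{2P},\qquad w_2=-\Big(\frac{w_1}{2P}\Big)'.
\end{gather*}
Then $(w^\pm)'+(w^\pm)^2=F/h^2+O(h^2)$.

The path is \emph{progressive} for $P$ if $\Re\int_x^{x'}P\ge-Ch$ whenever $x$ precedes $x'$. It is \emph{steep} for $P$ if $\Re(P\,dx)\ge c|dx|$. Steepness may be checked on the limit of $F$.

\begin{lemma}\label{Riccati}
The following hold for small $h$.
\begin{itemize}
\item[(i)] On a progressive path, if $u'/u=w^++O(h^2)$ at the initial point, then this holds along the whole path.
\item[(ii)] On a steep path, if $hu'/u=P+o(1)$ at the initial point, then this holds along the whole path. Moreover $u'/u=w^++O(h^2)$ beyond any fixed initial segment.
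\item[(iii)] On a closed steep loop along which $P$ is single-valued, an eigenvector of the monodromy satisfies $hu'/u=\pm P+o(1)$. Its multiplier satisfies $h\log|\varrho|=\pm\Re\oint P+o(1)$, with the same sign.
\item[(iv)] On a half-line $[x_0,\infty)$, where $F$ may be unbounded, assume that $|F|\ge c$, $|F'|\le C|F|$ and $\Re P\ge c|P|$. Then the bounded solutions form a space of dimension one, and they satisfy $hu'/u=-P\,(1+O(h))$.
\end{itemize}
\end{lemma}

\begin{proof}
The difference $\epsilon=u'/u-w^+$ satisfies $\epsilon'=-(2w^++\epsilon)\epsilon+O(h^2)$. In case (i), the kernel $\exp(-2\int_x^{x'}w^+)$ is bounded. Hence $|\epsilon|\le Ch^2+C\int|\epsilon|^2$, and so $\epsilon=O(h^2)$.

On a steep path, $\epsilon$ is damped at a rate at least $c/h$ as long as $|h\epsilon|$ is small. This gives (ii). It also shows that the flow around a steep loop maps a small disc $|h\epsilon|\le\delta$ into itself, so it has a fixed point there. The same holds for $-P$ on the reversed loop. We obtain two eigenvectors whose multipliers have different moduli, which proves (iii).

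For (iv), write $hu'/u=-P(1+\epsilon)$. Then
$$\epsilon'=\frac Ph(2\epsilon+\epsilon^2)-\frac{P'}P(1+\epsilon).$$
For large $C'$, the disc $|\epsilon|\le C'h$ is invariant as $x$ decreases. A limit of solutions with $\epsilon(x_k)=0$ and $x_k\to\infty$ gives a decaying solution with the required estimate. The opposite root and increasing $x$ give an unbounded solution.
\end{proof}

\begin{lemma}\label{Quant}
Let $F$ be holomorphic on and inside a positively oriented Jordan curve, with no zero on the curve and two zeros inside, counted with multiplicity. Let $x_0,x_1,x_2,x_3$ be successive points of the curve. Assume that the four arcs going from $x_0$ and from $x_2$ to $x_1$ and to $x_3$ are progressive for one root $P$.

For $j=0,2$, let $u_j$ be a solution with $u_j'/u_j=w^++O(h^2)$ at $x_j$. Then there is a number
\begin{equation}\label{NQ}
N=\frac1{2\pi i}\oint\Big(\frac Ph+hw_1\Big)dx-\frac12+O(h^2)
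\end{equation}
such that $u_0$ and $u_2$ are proportional if and only if $N$ is an integer $\ge0$. It depends continuously on any parameters on which $F$, $u_0$ and $u_2$ do.
\end{lemma}

\begin{proof}
Put $N^\pm=\frac1{2\pi i}\oint w^\pm$. Since $F$ has two zeros inside and $w_2$ is a derivative, $N^+$ is the main term of (\ref{NQ}), and $N^-=-N^+-1$.

For $j=1,3$, set $B_j(u)=(u'-w^-u)(x_j)$. By Lemma \ref{Riccati}(i),
$$\varrho:=\frac{B_1(u_0)\,B_3(u_2)}{B_1(u_2)\,B_3(u_0)}=\exp\big(2\pi iN^++O(h^2)\big).$$
We define $N$ by $\varrho=e^{2\pi iN}$ and $N=N^++O(h^2)$.

If $u_0$ and $u_2$ are proportional, then $N$ is an integer, and $u_0'/u_0=w^++O(h^2)$ on the whole curve. So $N$ is the number of zeros of $u_0$ inside, and $N\geq0$.

Conversely, let $N$ be an integer $\ge0$. Then $\varrho=1$, so some nontrivial combination $u$ of $u_0$ and $u_2$ satisfies $B_1(u)=B_3(u)=0$. Suppose that $u\not\equiv0$. The reversed arcs are progressive for $-P$, so $u'/u=w^-+O(h^2)$ on the whole curve. Then $u$ has $-N-1<0$ zeros inside, which is absurd. Hence $u\equiv0$, and $u_0$ and $u_2$ are proportional.
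\end{proof}

\end{document}
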